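\documentclass[10pt]{amsart}

\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Small pieces of the unit sphere and Tingley's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ and $Y$ be real Banach spaces, and let $f$ be a surjective isometry between non-empty open subsets of their unit spheres. We prove that, if $X$ is separable or an Asplund space, then $X$ and $Y$ contain linearly isometric closed hyperplanes. Thus an arbitrarily small piece of the unit sphere determines the space up to linear isomorphism. In general $f$ need not be affine and the spaces need not be isometric. We also show that, if $X$ is any infinite dimensional locally uniformly rotund space, then $f$ extends to an affine homeomorphism from $X$ onto $Y$.
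\end{abstract}

\maketitle

\section{Introduction}

How much of a Banach space must be known, as a metric space, in order to recover its linear structure? By the Mazur--Ulam theorem, a surjective isometry between real normed spaces is affine. P. Mankiewicz \cite{Mank} showed that this is a local phenomenon: the same holds for surjective isometries between connected open sets. In 1987, D. Tingley \cite{Ting} asked whether every surjective isometry between the unit spheres $S(X)$ and $S(Y)$ of two Banach spaces extends to a real linear isometry.\smallskip

For a long time the question was treated one class of spaces at a time. F.J. Fern\'andez-Polo and A.M. Peralta \cite{FP}, completing \cite{PeTan}, answered it for weakly compact JB$^*$-triples, and pointed to von Neumann algebras and C$^*$-algebras as the next targets. Von Neumann algebras were settled in \cite{FPvN}, unital C$^*$-algebras in \cite{MoOz}, and two-dimensional spaces in \cite{Ban}. In September 2026, a preprint of OpenAI \cite{OAI} gave a positive solution for all Banach spaces. Soon afterwards, K.A. Kurik \cite{Kur} proved that a non-expansive map between unit balls which sends the sphere onto the sphere is a linear isometry, and R. Wang, J. Luo and L. Tang \cite{WLT} proved that an isometry from a convex body onto a convex set is affine.\smallskip

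In all these results the map is defined either on a set with interior points or on a whole sphere. We study the question which stands to Tingley's problem as Mankiewicz's theorem stands to that of Mazur and Ulam. Suppose that only a small open piece of $S(X)$ is isometric to an open piece of $S(Y)$. What can be said about $X$, $Y$ and the isometry? The closest earlier statement we know in the literature is due to J. Cabello S\'anchez \cite{Cab}: a surjective isometry between the whole spheres of two finite dimensional strictly convex spaces is linear if it is linear on an open piece.\smallskip

The known methods do not localize. The arguments in \cite{FP} rely on antipodal points and entire faces, and those in \cite{OAI} on both ends of every chord through an interior point of the ball. Differentiation of Lipschitz maps, as in \cite{HeMa}, requires the Radon--Nikod\'ym property and produces only embeddings. In fact, separable Banach spaces can be Lipschitz equivalent without being isomorphic \cite{OAI2}. Our first result shows that a piece of the sphere nevertheless determines the linear structure, and determines the norm in all dimensions but one.

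\begin{theorem}\label{thm A}
Let $X$ and $Y$ be Banach spaces, where $X$ is separable or an Asplund space. Let $f:U\to V$ be a surjective isometry between non-empty relatively open sets $U\subseteq S(X)$ and $V\subseteq S(Y)$. Then, for every $c$ in a residual subset of $U$, the two spheres are smooth at $c$ and $f(c)$, and their tangent hyperplanes at these points are linearly isometric. In particular, $X$ and $Y$ are linearly isomorphic, with Banach--Mazur distance at most $9$.
\end{theorem}

This covers, for example, all reflexive spaces and all spaces of compact operators between Hilbert spaces. Hyperplanes cannot be replaced by the whole spaces, and $f$ need not be affine (Remark \ref{r sharp}). The second result shows that rotundity restores affinity. Recall that $X$ is \emph{locally uniformly rotund} (LUR) if $\|x_n\|\to\|x\|$ and $\|x_n+x\|\to 2\|x\|$ imply $x_n\to x$. Every separable space and every reflexive space has an equivalent LUR norm \cite{DGZ}.

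\begin{theorem}\label{thm B}
Let $X$ be an infinite dimensional LUR Banach space, and let $Y$ be any Banach space. Then every surjective isometry between non-empty relatively open subsets of $S(X)$ and $S(Y)$ extends to a unique affine homeomorphism from $X$ onto $Y$.
\end{theorem}

No smoothness, separability or connectedness is assumed here. Neither proof uses \cite{OAI}.\smallskip

In Section \ref{sec:blowup} we magnify $S(Y)$ near a point, and show that the second differences of $f$ are then dominated by a single linear functional. In Section \ref{sec:synthesis} this estimate and Baire's theorem produce mutually inverse tangent maps for $f$ and $f^{-1}$. Theorem \ref{thm B} is proved in Section \ref{sec:LUR}, where the missing dimension is recovered from the curvature of the sphere. The idea of detecting a second difference by the distance to a distant point, after averaging out the corners of the norm, is taken from \cite[\S 4]{Kur}. It is used in Lemmas \ref{l outward} and \ref{l compatible}. Kurik can place the distant point in any direction. Here it must stay in $U$, which is why Lemmas \ref{l plane} and \ref{l inward} are needed. The iteration of a bounded quantity in Lemma \ref{l chains} is in the spirit of J. V\"ais\"al\"a's proof of the Mazur--Ulam theorem \cite{Vai}.\smallskip

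Two questions are left open. We do not know whether $X$ and $Y$ must be isomorphic when $X$ is neither separable, Asplund nor LUR. Nor do we know whether strict convexity suffices in Theorem \ref{thm B}.

\subsection{Basic background and notation}

All spaces are real and non-zero; a complex space is regarded as a real one. We write $B(x,r)$ for a closed ball, $\pi(x)=x/\|x\|$, and
$$J(x)=\{\varphi\in X^*:\|\varphi\|\le 1,\ \varphi(x)=\|x\|\},\qquad \Delta(x,y)=\|x+y\|+\|x-y\|-2\|x\|.$$
The function $\lambda\mapsto\Delta(x,\lambda y)$ is non-decreasing on $[0,\infty)$, and
\begin{equation}\label{eq Bregman}
0\le \|x+y\|-\varphi(x+y)\le\Delta(x,y)\qquad(\varphi\in J(x)).
\end{equation}
For every natural number $R$, telescoping gives
\begin{equation}\label{eq telescope}
\sum_{j=1}^R\Delta(x+jy,y)\le 2\|y\|.
\end{equation}

A vector $x\ne0$ is \emph{smooth} if $J(x)$ is a singleton. The map $J$ is norm-to-weak$^*$ continuous at such a point. Smooth points are residual in the sphere of a separable space (Mazur), and points of Fr\'echet differentiability of the norm are residual in the sphere of an Asplund space. A space is Asplund if and only if all its separable subspaces have separable duals. We refer to \cite{Phe} for these facts.\smallskip

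Section \ref{sec:LUR} uses three more classical results.
\begin{enumerate}[$(a)$]
\item (Stegall \cite{Ste}.) If $g$ is a bounded continuous function on a closed ball of a reflexive space, then there are functionals $\ell$ of arbitrarily small norm such that $g+\ell$ attains its maximum.
\item (Dvoretzky, see \cite[Chapter 19]{DJT}.) Every infinite dimensional Banach space contains a $2$-isomorphic copy of each $\ell_2^N$.
\item (Maurey, see \cite[Chapter 12]{DJT}.) If $X$ has type $2$, then every operator from a subspace of $X$ into a Hilbert space extends to $X$, with its norm multiplied by at most a constant depending only on $X$.
\end{enumerate}

Throughout the paper, $f:U\to V$ is a surjective isometry between non-empty relatively open subsets of $S(X)$ and $S(Y)$.

\begin{lemma}\label{l separable}
Any two separable subspaces of $X$ and $Y$ are contained in closed separable subspaces $X_0$ and $Y_0$ such that $f(U\cap X_0)=V\cap Y_0\ne\emptyset$.
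\end{lemma}

\begin{proof}
Call the given subspaces $X_1$ and $Y_1$, enlarging $X_1$ so that it meets $U$. Let $Y_{k+1}$ be the span of $Y_k\cup f(U\cap X_k)$, and let $X_{k+1}$ be the span of $X_k\cup f^{-1}(V\cap Y_{k+1})$. Take for $X_0$ and $Y_0$ the closures of the two unions. Since $U$ is relatively open, $U\cap\bigcup_k X_k$ is dense in $U\cap X_0$. The same holds for $V$, and the claim follows by continuity.
\end{proof}

\section{Geometric properties of a magnified sphere}\label{sec:blowup}

For $a\in U$, $z\in X$ and small $s>0$, put
$$\delta_s(a,z)=\frac{f(\pi(a+sz))-f(a)}{s},\qquad \sigma_s(a,z)=\delta_s(a,z)+\delta_s(a,-z).$$
We have $\|\delta_s(a,z)-\delta_s(a,z')\|\le4\|z-z'\|$ when $s$ is small.\smallskip

In this section $X$ and $Y$ are arbitrary. We fix a smooth point $c\in U$, with $J(c)=\{\nu\}$, and we fix $c'=f(c)$, $\nu'\in J(c')$, $z\in X$ and $w=z-\nu(z)c$. The continuity of $J$ at $c$ gives $\|a+sz\|=1+s\nu(z)+o(s)$, and hence
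\begin{equation}\label{eq strict}
\pi(a+sz)=a+sw+o(s)\qquad\hbox{as } a\to c \hbox{ in } S(X)\hbox{ and } s\to0 \hbox{ in }\RR.
\end{equation}

We also fix positive numbers $s_n\to0$, points $a_n\in U$ with $\|a_n-c\|=O(s_n)$, and a free ultrafilter $\mathcal U$ on $\mathbb N$. Let $\widehat Y\supseteq Y$ be the ultrapower of $Y$, and denote its elements by $[u_n]$. Then $c'=[f(a_n)]$, and $\nu'$ acts on $\widehat Y$ by taking limits. For $u=[u_n]$ define
$$\Gamma(u)=\lim_{\mathcal U}\frac{\|f(a_n)+s_nu_n\|-1}{s_n},\qquad \gamma(u)=\lim_{R\to\infty}\frac{\Gamma(Ru)}R.$$
The function $\Gamma$ is convex and $1$-Lipschitz, with $\Gamma(0)=0$. So $\gamma$ is well defined and sublinear, and
\begin{equation}\label{eq Gamma}
\Gamma(u+\tau c')=\Gamma(u)+\tau,\quad \gamma(u+\tau c')=\gamma(u)+\tau,\quad \Gamma(x+u)\le\Gamma(x)+\gamma(u).
\end{equation}
Since $V$ is open, normalizing $f(a_n)+s_np_n$ shows that $\Gamma(p)=0$ if and only if
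\begin{equation}\label{eq zero set}
p=\Big[\frac{f(b_n)-f(a_n)}{s_n}\Big]\quad\hbox{for some } b_n\in U \hbox{ with }\|b_n-a_n\|=O(s_n).
\end{equation}
Moreover,
\begin{equation}\label{eq sandwich}
\nu'(u)\le\gamma(u)\le\|c'+u\|-1.
\end{equation}
The first inequality holds because $\nu'(f(a_n))\ge1-O(s_n)$, so that $\Gamma-\nu'$ is bounded below. The second follows from the convexity of the norm.\smallskip

We call $v\in\widehat Y$ an \emph{asymptotic direction} if $\gamma(v)=0$. The first lemma says that these directions detect every vector in $\ker\nu'$. It depends on the fact that $V$ lies in the unit sphere of the very norm which measures distances.

\begin{lemma}\label{l plane}
Let $D\in\widehat Y$ satisfy $\|v+\tau D\|\ge\|v\|$ for every $\tau\in\RR$ and every asymptotic direction $v$. Then $\|D\|\le2|\nu'(D)|$.
\end{lemma}

\begin{proof}
We may assume that $c'$ and $D$ span a plane $\Pi$. Take a unit vector $u\in\Pi\cap\ker\nu'$. Normalizing $\pm u-\gamma(\pm u)c'$, we obtain unit asymptotic directions
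$$v_\pm=\pm\alpha_\pm u-\beta_\pm c',$$
where $\alpha_\pm>0$, and $\beta_\pm\ge0$ by \eqref{eq sandwich}. Let $\psi$ be a norm-one functional on $\Pi$ with $\psi(D)=0$. By hypothesis, $|\psi(v_\pm)|=\operatorname{dist}(v_\pm,\RR D)=1$.\smallskip

Suppose that $\psi(v_+)=\psi(v_-)$. Then the segment $[v_+,v_-]$ consists of unit vectors, and so $-c'=\lambda v_++(1-\lambda)v_-$ for some $\lambda\in(0,1)$. For $0<\tau<\lambda$ we get $\|c'+\tau v_+\|\le1-\tau$. This contradicts \eqref{eq sandwich}, because $\gamma(\tau v_+)=0$.\smallskip

Therefore $\psi(v_++v_-)=0$. If $v_++v_-\neq0$, then $D$ is a multiple of this vector. Since $|\alpha_\pm-1|\le\beta_\pm$,
$$\|v_++v_-\|\le2(\beta_++\beta_-)=2|\nu'(v_++v_-)|.$$
If $v_++v_-=0$, then $\beta_\pm=0$ and $|\psi(u)|=1$. Writing $D=\xi u+\eta c'$, we deduce from $\psi(D)=0$ that $|\xi|\le|\eta|=|\nu'(D)|$.
\end{proof}

The next two lemmas verify the hypothesis of Lemma \ref{l plane} for second differences of $f$, one for each sign of $\tau$.

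\begin{lemma}\label{l outward}
Let $t_n,t_n'\in(0,s_n]$ and $D=[\delta_{t_n}(a_n,z)+\delta_{t_n'}(a_n,-z)]$. Then $\|v+\tau D\|\ge\|v\|$ for every $\tau\ge0$ and every asymptotic direction $v$.
\end{lemma}

\begin{proof}
Fix $R\in\mathbb N$ and let $p=R^2v-\Gamma(R^2v)c'$. Then $\Gamma(p)=0$, so $p$ has the form \eqref{eq zero set}. By \eqref{eq telescope}, there are integers $1\le j_n\le R$ with
$$\Delta(b_n-a_n+j_ns_nw,\,s_nw)\le 2s_n\|w\|/R.$$
Put $\tilde b_n=\pi(b_n+j_ns_nz)$ and $x_n=\tilde b_n-a_n$. By \eqref{eq strict}, $\tilde b_n=b_n+j_ns_nw+o(s_n)$, and hence $\Delta(x_n,s_nw)\le2s_n\|w\|/R+o(s_n)$.\smallskip

Choose $\psi_n\in J(f(\tilde b_n)-f(a_n))$. We use in turn that $f$ is an isometry, \eqref{eq strict}, and convexity:
\begin{align*}
-\psi_n(\delta_{t_n}(a_n,z))&\le\frac{\|\tilde b_n-\pi(a_n+t_nz)\|-\|x_n\|}{t_n}
=\frac{\|x_n-t_nw\|-\|x_n\|}{t_n}+o(1)\\
&\le\frac{\|x_n-s_nw\|-\|x_n\|}{s_n}+o(1).
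\end{align*}
Add the corresponding inequality for $t_n'$ and $-z$. The functional $\psi$ defined on $\widehat Y$ by $(\psi_n)$ then satisfies $\psi(D)\ge-2\|w\|/R$. It also norms a vector at distance at most $R\|w\|$ from $p=R^2v+o(R^2)$. Thus $\psi(v)\to\|v\|$ as $R\to\infty$, and the inequality $\|v+\tau D\|\ge\psi(v)+\tau\psi(D)$ gives the result.
\end{proof}

\begin{lemma}\label{l inward}
Let $D=[\sigma_{s_n}(a_n,z)]$. Then $\|v-\tau D\|\ge\|v\|$ for every $\tau\ge0$ and every asymptotic direction $v$.
\end{lemma}

\begin{proof}
Write $D=y_++y_-$, where $y_\pm=[\delta_{s_n}(a_n,\pm z)]$. Then $\Gamma(y_\pm)=0$. From $\Delta(b_n-a_n,s_nw)\ge0$, \eqref{eq strict} and \eqref{eq zero set} we get
\begin{equation}\label{eq midpoint}
2\|p\|\le\|p-y_+\|+\|p-y_-\|\qquad\hbox{whenever }\Gamma(p)=0.
\end{equation}
We shall let $p$ go to infinity in such a way that the distance to $p$ becomes linear.\smallskip

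Let $E$ be a finite dimensional subspace containing $c'$, $y_\pm$ and the given direction, and put $E_0=E\cap\ker\nu'$. The asymptotic directions in $E$ are the vectors $v(u)=u-\gamma(u)c'$ with $u\in E_0$. By Rademacher's theorem and continuity, it suffices to treat $v=v(u)\neq0$ where both $\gamma|_{E_0}$ and $\|v(\cdot)\|$ are differentiable at $u$. Then $\gamma|_E$ has a derivative $\chi$ at $v$, with $\chi(c')=1$ and $\chi(v)=0$. Consider the sublinear function
$$N(x)=\lim_{t\downarrow0}\frac{\|v+tx\|-\|v\|}{t}\qquad(x\in E).$$
If $x\in\ker\chi$ and $x_0=x-\nu'(x)c'$, then $v(u+tx_0)=v+tx+o(t)$. So $N$ is linear on $\ker\chi$. By sublinearity, $N$ agrees on the half-space $\{\chi\ge0\}$ with a linear functional $\psi\le N$. This functional has norm one and $\psi(v)=\|v\|$.\smallskip

By \eqref{eq Gamma}, the function $m(R)=-\Gamma(Rv)$ is non-negative and non-decreasing, and $m(R)=o(R)$. The vectors $p_R=Rv+m(R)c'$ satisfy $\Gamma(p_R)=0$. We claim that
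\begin{equation}\label{eq Busemann}
\limsup_{R\to\infty}\,(\|p_R-y\|-\|p_R\|)\le-\psi(y)\qquad(y\in E,\ \Gamma(y)=0).
\end{equation}

Suppose first that $m(R)\to m<\infty$. By \eqref{eq Gamma},
$$0=\Gamma(p_R)\le\gamma(p_R-y)\longrightarrow\chi(mc'-y).$$
Hence $mc'-y$ and $mc'$ both lie in $\{\chi\ge0\}$, and the expression in \eqref{eq Busemann} tends to $N(mc'-y)-N(mc')=-\psi(y)$.\smallskip

Suppose now that $m(R)\to\infty$. Let $\psi_R\in E^*$ norm $p_R-y$, and let $\psi_\infty$ be a cluster point of $(\psi_R)$. Then $\psi_\infty$ norms $v$, so $\psi_\infty\le N$. It follows that $\psi_\infty=\psi$ on $\ker\chi$ and $\psi_\infty(c')\le\psi(c')$. On the other hand, $\psi_R(p_R-y)\ge\psi(p_R-y)$ and $\psi_R(v)\le\psi(v)$, whence $(\psi_R-\psi)(m(R)c'-y)\ge0$. Dividing by $m(R)$ gives $\psi_\infty(c')\ge\psi(c')$. Therefore $\psi_R\to\psi$, and \eqref{eq Busemann} follows from $\|p_R-y\|-\|p_R\|\le-\psi_R(y)$.\smallskip

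By \eqref{eq midpoint} and \eqref{eq Busemann}, $\psi(D)\le0$. Thus $\|v-\tau D\|\ge\psi(v-\tau D)\ge\|v\|$.
\end{proof}

The three lemmas together yield the key estimate.

\begin{proposition}\label{p domination}
The vector $D=[\sigma_{s_n}(a_n,z)]$ satisfies $\|D\|\le2|\nu'(D)|$. \hfill$\Box$
\end{proposition}

\section{Synthesis of a linear isometry between tangent hyperplanes}\label{sec:synthesis}

A null sequence $(t_n)$ of positive numbers will be called \emph{straight} for $z\in X$ at $c\in U$ if $\sigma_{t_n}(c,z)\to0$. We say that $c$ is \emph{regular for $f$} if it is smooth and any two vectors of $X$ have a common straight sequence at $c$. We say that $c$ is \emph{good} if it is regular for $f$ and $f(c)$ is regular for $f^{-1}$. The tangent hyperplanes at a good point $c$ and at $f(c)$, that is, the kernels of the norming functionals, will be denoted by $H_c$ and $H_c'$.

\begin{lemma}\label{l limit}
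Let $c\in U$ be smooth, and let $(t_n)$ be straight for $z$ at $c$. Then $\delta_{t_n}(c,z)$ converges in norm. The limit does not depend on the straight sequence, and it is annihilated by $J(f(c))$.
\end{lemma}

\begin{proof}
Let $\nu'\in J(f(c))$. The two numbers $\nu'(\delta_{t_n}(c,\pm z))$ are non-positive and their sum tends to $0$, so each tends to $0$. Let $(t_n')$ be another straight sequence. We apply Section \ref{sec:blowup} with $a_n=c$ and $s_n=\max\{t_n,t_n'\}$. The vector $D=[\delta_{t_n}(c,z)-\delta_{t_n'}(c,z)]$ satisfies $\nu'(D)=0$ and
$$D=[\delta_{t_n}(c,z)+\delta_{t_n'}(c,-z)],\qquad -D=[\delta_{t_n'}(c,z)+\delta_{t_n}(c,-z)].$$
So Lemma \ref{l outward} applies to both $D$ and $-D$, and Lemma \ref{l plane} gives $D=0$. Since the ultrafilter is arbitrary, $\delta_{t_n}(c,z)-\delta_{t_n'}(c,z)\to0$. Applied to pairs of subsequences of $(t_n)$, this also shows that $(\delta_{t_n}(c,z))$ is a Cauchy sequence.
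\end{proof}

\begin{proposition}\label{p tangent}
Let $c$ be a good point. For $w\in H_c$, let $T_cw$ be the limit of $\delta_{t_n}(c,w)$ along a straight sequence.
\begin{enumerate}[$(a)$]
\item $T_c$ is a linear isometry from $H_c$ onto $H_c'$.
\item If $b\in U$, $J(b-c)=\{\varphi\}$ and $\psi\in J(f(b)-f(c))$, then $\psi\circ T_c=\varphi$ on $H_c$.
\end{enumerate}
\end{proposition}

\begin{proof}
$(a)$ By Lemma \ref{l limit}, $T_c$ is a well defined odd map into $H_c'$. A common straight sequence for $w_1$ and $w_2$, together with \eqref{eq strict}, gives $\|T_cw_1-T_cw_2\|=\|w_1-w_2\|$. Let $T':H_c'\to H_c$ be the corresponding map for $f^{-1}$. If $(t_n)$ is straight for $w$, then
$$f(\pi(c\pm t_nw))=f(c)\pm t_nT_cw+o(t_n)=\pi(f(c)\pm t_nT_cw)+o(t_n).$$
Hence $f^{-1}(\pi(f(c)\pm t_nT_cw))=c\pm t_nw+o(t_n)$. So $(t_n)$ is straight for $T_cw$ with respect to $f^{-1}$, and $T'T_cw=w$. By symmetry, $T_cT'$ is the identity of $H_c'$. Thus $T_c$ is a surjective isometry fixing $0$, and it is linear by the Mazur--Ulam theorem.\smallskip

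$(b)$ We have
$$-\psi(\delta_t(c,w))\le\frac{\|b-\pi(c+tw)\|-\|b-c\|}{t}\longrightarrow-\varphi(w).$$
Therefore $\psi(T_cw)\ge\varphi(w)$. Replacing $w$ by $-w$ gives equality.
\end{proof}

It remains to find good points.

\begin{proposition}\label{p good}
\begin{enumerate}[$(a)$]
\item If the norms are Fr\'echet differentiable at $c\in U$ and at $f(c)$, then $c$ is good, and $f(\pi(c+sw))=f(c)+sT_cw+o(s)$ for each $w\in H_c$.
\item If $X$ is separable, then the good points form a residual subset of $U$.
\end{enumerate}
\end{proposition}

\begin{proof}
$(a)$ Take $a_n=c$ in Section \ref{sec:blowup}. Fr\'echet differentiability at $f(c)$ gives $\Gamma=\nu'$. So $\nu'$ vanishes at $[\delta_{s_n}(c,\pm z)]$, and $[\sigma_{s_n}(c,z)]=0$ by Proposition \ref{p domination}. Hence every null sequence is straight for every $z$. The same argument applies to $f^{-1}$.\smallskip

$(b)$ The space $Y$ is separable, because $V$ is. Since $f$ is a homeomorphism, it suffices by symmetry to show that the points regular for $f$ are residual. Fix $z_1,z_2\in X$ and $\eps>0$. Let $O$ be the set of those $a\in U$ for which, for some $s\in(0,\eps)$, both vectors $\sigma_s(a,z_i)$ are defined and have norm less than $\eps$. This set is open. We shall show that every smooth point $c\in U$ lies in its closure.\smallskip

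Take $\nu'\in J(f(c))$, and for $t\in\RR^2$ put $z(t)=t_1z_1+t_2z_2$. By the Arzel\`a--Ascoli theorem, there are $r_n\to0$ such that the functions $t\mapsto\nu'(\delta_{r_n}(c,z(t)))$ converge pointwise to a Lipschitz function $\lambda$ on $\RR^2$. At a point $t$ where $\lambda$ is differentiable, we can choose $h>0$ with
$$|\lambda(t+he_i)+\lambda(t-he_i)-2\lambda(t)|<\eps h/2\qquad(i=1,2).$$
Put $a_n=\pi(c+r_nz(t))$ and $s_n=hr_n$. By \eqref{eq strict},
$$\pi(a_n\pm s_nz_i)=\pi(c+r_nz(t\pm he_i))+o(s_n).$$
Thus $\lim_n|\nu'(\sigma_{s_n}(a_n,z_i))|<\eps/2$. By Proposition \ref{p domination}, $a_n\in O$ for infinitely many $n$. Since $a_n\to c$ and smooth points are dense, $O$ is dense.\smallskip

Now intersect the set of smooth points with the sets $O$, for $z_1,z_2$ in a countable dense subset of $X$ and $\eps=1,\frac12,\frac13,\dots$. The resulting set is residual. It consists of regular points, because $\sigma_s(a,\cdot)$ is Lipschitz uniformly in $s$.
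\end{proof}

\begin{proof}[Proof of Theorem \ref{thm A}]
Let $c$ be a good point. The map $w+\tau c\mapsto T_cw+\tau f(c)$, where $w\in H_c$, is an isomorphism from $X$ onto $Y$. Both it and its inverse have norm at most $3$, because $|\tau|\le\|w+\tau c\|$ and $\|w\|\le2\|w+\tau c\|$, and likewise in $Y$. The separable case therefore follows from Propositions \ref{p tangent} and \ref{p good}$(b)$.\smallskip

Let $X$ be Asplund. By Lemma \ref{l separable} and the separable case, every separable subspace of $Y$ embeds into $X$. So $Y$ is Asplund as well, and Proposition \ref{p good}$(a)$ applies on a residual subset of $U$.
\end{proof}

The following consequence uses a Baire category argument of the kind applied by M. Mori \cite{Mori} to Problem 155 of the Scottish Book.

\begin{corollary}
Let $X$ be separable, and let $g:S(X)\to S(Y)$ be a surjection which is isometric on a neighbourhood of each point. Then $X$ and $Y$ contain linearly isometric closed hyperplanes.
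\end{corollary}

\begin{proof}
Cover $S(X)$ by countably many open sets $O_i$ such that $g$ is isometric on each $\overline{O_i}$. The sets $g(\overline{O_i})$ are closed, so one of them contains a non-empty open set $W$. Then $g$ maps the non-empty open set $O_i\cap g^{-1}(W)$ isometrically onto an open subset of $W$, and Theorem \ref{thm A} applies.
\end{proof}

\begin{remark}\label{r sharp}
$(a)$ Theorem \ref{thm A} has a converse up to renorming. Suppose that $\ker\nu\subset X$ and $\ker\nu'\subset Y$ are isometric, where $\|\nu\|=\|\nu'\|=1$. The norms $\max\{\|x\|,2|\nu(x)|\}$ and $\max\{\|y\|,2|\nu'(y)|\}$ leave these hyperplanes unchanged. Their spheres contain isometric open pieces, namely translates of small open balls of the hyperplanes.\smallskip

$(b)$ Let $X=\ell_\infty^2$, and let $Y$ be $\RR^2$ with the hexagonal norm $\max\{|y|,|x|+|y|/2\}$. For $|t|<\frac12$, define
$$f(t,1)=(\tfrac12+t,\,1)\quad(t\le0),\qquad f(t,1)=(\tfrac12+\tfrac t2,\,1-t)\quad(t\ge0).$$
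This is a non-affine isometry between open pieces of the spheres of two non-isometric spaces. Taking $\ell_\infty$-sums with a further space gives non-affine examples in every higher dimension.\smallskip

$(c)$ The spaces need not be isometric in Theorem \ref{thm B} either. Let $\theta\neq0$ be a smooth function supported in $(\frac14,\frac12)$. For small $\eps>0$, the formula $\|x\|_2\big(1+\eps\,\theta(x_1^2/\|x\|_2^2)\big)$ defines a non-Hilbertian norm on $\ell_2$. It agrees with $\|\cdot\|_2$ on a small cap around $e_1$ and on all differences of points of that cap.
\end{remark}

\section{Affine extensions in locally uniformly rotund spaces}\label{sec:LUR}

Until the last proof of this section, $X$ is separable, infinite dimensional and LUR. For a good point $c$ we write $c'=f(c)$, $J(c)=\{\nu\}$, $J(c')=\{\nu'\}$, $H=H_c$, $H'=H_c'$ and $T=T_c$. We define an isomorphism $\Lambda:Y\to X$ by $\Lambda(Tw+\tau c')=w+\tau c$ for $w\in H$.

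\subsection{Chords and a criterion for affinity}

We first check that the chords issuing from $c$ and from $c'$ fill open sets of directions.

\begin{lemma}\label{l chords}
Let $b\in U\setminus\{c\}$. Then $\|b+c\|<2$ and $\|f(b)+c'\|<2$. There is a continuous map $\Theta$ from a neighbourhood of $b-c$ into $U\setminus\{c\}$ such that $\Theta(b-c)=b$ and $\Theta(x)-c\in[\frac12,2]\,x$. There is an analogous map $\Theta'$ from a neighbourhood of $f(b)-c'$ into $V\setminus\{c'\}$.
\end{lemma}

\begin{proof}
The first inequality is strict convexity. If $\|f(b)+c'\|=2$, then $V$ contains a segment. So $U$ contains three distinct points for which the triangle inequality is an equality. By strict convexity they are collinear, which is impossible in $S(X)$.\smallskip

For $x$ near $b-c$, the convex function $t\mapsto\|c+tx\|$ equals $1$ at $0$ and is less than $1$ at $\frac12$. It therefore crosses the level $1$ at exactly one $t(x)>0$, which depends continuously on $x$. Put $\Theta(x)=c+t(x)x$. The same argument works in $Y$.
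\end{proof}

A \emph{test point} is a point $b\in U\setminus\{c\}$ such that $b-c$ is smooth. Test points are dense in $U$, by Lemma \ref{l chords} and Mazur's theorem. For each of them let $J(b-c)=\{\varphi_b\}$, choose $\psi_b\in J(f(b)-c')$, and put
$$E_b(d,D)=\varphi_b(d)-\psi_b(D)\qquad(d\in X,\ D\in Y).$$
By Proposition \ref{p tangent}$(b)$,
\begin{equation}\label{eq psi}
\psi_b=\varphi_b\circ\Lambda+\mu_b\,\nu',\qquad\hbox{where }|\mu_b|=|\psi_b(c')-\varphi_b(c)|\le2.
\end{equation}

Let $(d_n,D_n)$ be a sequence in $X\times Y$, let $M_n>0$, and let $b\in U\setminus\{c\}$. We say that the sequence is \emph{compatible at $b$ on the scale $(M_n)$} if the following hold for some $0<r<\min\{1,\|b-c\|\}$.
\begin{enumerate}[(C1)]
\item For every sequence $(v_n)$ in $B(b-c,r)$, there are test points $b_n$ such that $\pi(b_n-c)-\pi(v_n)\to0$ and $E_{b_n}(d_n,D_n)\le o(M_n)$.
\item There are test points $\tilde b_n\to b$ such that $E_{\tilde b_n}(d_n,D_n)\ge-o(M_n)$.
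\end{enumerate}

\begin{proposition}\label{p criterion}
Suppose that $h_n=-\nu(d_n)>0$ and $h_n'=-\nu'(D_n)\ge0$. Given $b\in U\setminus\{c\}$, put $v=b-c$, $v'=f(b)-c'$, $\tau=-\nu(v)$, $\tau'=-\nu'(v')$, and
$$u_n=\tau'(d_n-\Lambda D_n)+h_n'(\Lambda v'-v).$$
\begin{enumerate}[$(a)$]
\item If the sequence is compatible at $b$ on the scale $M_n=h_n+h_n'+\|u_n\|$, then $\|u_n\|=o(h_n+h_n')$.
\item If it is compatible on the scale $(h_n+h_n')$ at every point of a dense subset of $U$, then $f$ extends to an affine homeomorphism from $X$ onto $Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemma \ref{l chords} gives $\tau,\tau'>0$.\smallskip

$(a)$ The vector $\tau'D_n-h_n'v'$ lies in $H'$. By \eqref{eq psi}, every test point $p$ satisfies
\begin{equation}\label{eq un}
\varphi_p(u_n)=\tau'E_p(d_n,D_n)+h_n'\big(\psi_p(v')-\varphi_p(v)\big).
\end{equation}
Apply (C1) to $v_n=v+ru_n/M_n$. Since $\psi_{b_n}(v')\le\|v\|$ and $rh_n'\le M_n$,
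$$\|v_n\|=\varphi_{b_n}(v_n)+o(1)\le\varphi_{b_n}(v)+\frac{rh_n'}{M_n}\big(\|v\|-\varphi_{b_n}(v)\big)+o(1)\le\|v\|+o(1).$$
For the points in (C2), both $\varphi_{\tilde b_n}(v)$ and $\psi_{\tilde b_n}(v')$ tend to $\|v\|$. So \eqref{eq un} gives $\varphi_{\tilde b_n}(v_n)\ge\|v\|-o(1)$. It follows that $\|v_n\|\to\|v\|$ and $\|v_n+v\|\to2\|v\|$. As $X$ is LUR, $v_n\to v$. This means that $\|u_n\|=o(M_n)$, which is the assertion.\smallskip

$(b)$ Let $b$ belong to the dense set. Compatibility passes to larger scales, so $(a)$ applies. Since $\nu(u_n)=\tau h_n'-\tau'h_n$, we obtain $h_n'/h_n\to\tau'/\tau$, and then $u_n/h_n\to0$. Consequently
$$\frac{\Lambda D_n-d_n}{h_n}\longrightarrow\frac{\Lambda v'-v}{\tau}.$$
The left-hand side does not involve $b$. Calling its limit $e$, we have
$$\Lambda(f(b)-c')=(b-c)-\nu(b-c)\,e$$
on a dense subset of $U$, and hence on $U$. Finally $1-\nu(e)=\tau'/\tau\ne0$, so the operator $x\mapsto x-\nu(x)e$ is invertible.
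\end{proof}

\subsection{Points of infinite curvature}

\begin{lemma}\label{l compatible}
Let $x_n\to c$ in $U\setminus\{c\}$, $d_n=x_n-c$ and $D_n=f(x_n)-c'$. If $\|d_n\|^2=o(M_n)$, then $(d_n,D_n)$ is compatible on the scale $(M_n)$ at every $b\in U\setminus\{c\}$.
\end{lemma}

\begin{proof}
For a test point $p$ we have $\|p-c-d_n\|=\|f(p)-c'-D_n\|$ and $\|p-c\|=\|f(p)-c'\|$. Therefore \eqref{eq Bregman} gives
\begin{equation}\label{eq two sides}
-\Delta(f(p)-c',D_n)\le E_p(d_n,D_n)\le\Delta(p-c,d_n).
\end{equation}
Let $R_n=\lceil M_n^{-1/2}\rceil$, so that $R_n\|d_n\|\to0$ and $\|d_n\|/R_n=o(M_n)$. Choose a small $r$ such that $\Theta$ is defined on $B(b-c,2r)$, and let $v_n\in B(b-c,r)$. By \eqref{eq telescope} and the density of smooth points, there are smooth vectors $\tilde v_n$ with
$$\|\tilde v_n-v_n\|\le3R_n\|d_n\|,\qquad\Delta(\tilde v_n,2d_n)\le5\|d_n\|/R_n.$$
For large $n$, $b_n=\Theta(\tilde v_n)$ is a test point, and $\Delta(b_n-c,d_n)\le2\Delta(\tilde v_n,2d_n)=o(M_n)$. This proves (C1).\smallskip

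In the same way, \eqref{eq telescope} and $\Theta'$ give points $\tilde b_n\to b$ with $\Delta(f(\tilde b_n)-c',D_n)=o(M_n)$. After a sufficiently small perturbation they are test points. Now \eqref{eq two sides} gives (C2).
\end{proof}

\begin{proposition}\label{p dichotomy}
Suppose that $f$ does not extend to an affine homeomorphism from $X$ onto $Y$.
\begin{enumerate}[$(a)$]
\item At every good point $c$, the quantities $1-\nu(x)$, $1-\nu'(f(x))$ and $\|\Lambda(f(x)-c')-(x-c)\|$ are $O(\|x-c\|^2)$ as $x\to c$ in $U$.
\item There is a dense open set $U_0\subseteq U$ such that $\Delta(a,y)=O(\|y\|^2)$ and $\Delta(f(a),y')=O(\|y'\|^2)$, locally uniformly in $a\in U_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
$(a)$ We use the notation of Lemma \ref{l compatible} and Proposition \ref{p criterion}. If $\|d_n\|^2=o(h_n+h_n')$ for some sequence $x_n\to c$, then these results give an affine extension. This proves the first two estimates. If the third one fails, then $\|d_n\|^2=o(\|u_n\|)$ for some sequence and any fixed $b$. Lemma \ref{l compatible} and Proposition \ref{p criterion}$(a)$ then give $\|u_n\|=o(h_n+h_n')=o(\|d_n\|^2)$, a contradiction.\smallskip

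$(b)$ The sets $G_k=\{a\in U:\Delta(a,y)>k\|y\|^2\hbox{ for some }y\}$ are open. Suppose that all of them are dense in some non-empty open subset of $U$. By Proposition \ref{p good}$(b)$, their intersection contains a good point $c$. The corresponding vectors $y_k$ tend to $0$, because $\Delta(c,y)\le2\|y\|$. After a choice of signs, $\|c+y_k\|-\nu(c+y_k)\ge k\|y_k\|^2/2$, and the points $\pi(c+y_k)$ contradict $(a)$. So every non-empty open subset of $U$ contains a smaller one which misses some $G_k$. The second estimate in $(a)$ gives the same conclusion in $V$.
\end{proof}

\subsection{Pieces of bounded curvature}

In this subsection we assume that $f$ has no extension to an affine homeomorphism, and we keep the set $U_0$ of Proposition \ref{p dichotomy}. Proposition \ref{p good}$(a)$ applies at every point of $U_0$. Fix $c_0\in U_0$, with $J(c_0)=\{\nu_0\}$. The next lemma is a variant of results of Fabian, Whitfield and Zizler \cite{FWZ} and of Borwein and Preiss \cite{BP}.

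\begin{lemma}\label{l smooth}
The space $X$ is reflexive and has type $2$. There is a constant $C_1$ such that every ball $B(x_0,\eta)$ in $X$ contains a point $x_1$ with $\Delta(x_1,y)\le C_1\eta^{-1}\|y\|^2$ for all $y\in X$.
\end{lemma}

\begin{proof}
The function $\Psi(x)=\|c_0+x\|^2+\|c_0-x\|^2-2$ is convex and even. If $\Psi(x_n)\to0$, then $\|c_0\pm x_n\|\to1$ and $\nu_0(x_n)\to0$, so $x_n\to0$ by the LUR property. Hence there are $\eps,K>0$ such that $\{\Psi\le\eps\}$ is the unit ball of an equivalent norm $|\cdot|$, and
$$\Psi(x+y)+\Psi(x-y)-2\Psi(x)\le K\|y\|^2$$
for $|x|\le1$ and all small $y$. Let $|x|=1$, and let $\ell$ be a subgradient of $\Psi$ at $x$. Then $\ell(x)\ge\eps$, and $\|\ell\|$ is bounded independently of $x$. For small $y\in\ker\ell$ we have $\Psi(x+y)\le\eps+K\|y\|^2$, so $|x+y|\le1+K\|y\|^2/\eps$ by convexity. Decomposing an arbitrary $y$ along $\ker\ell\oplus\RR x$, we get $|x+y|+|x-y|\le2+O(\|y\|^2)$, uniformly in $x$. Thus $|\cdot|$ has modulus of smoothness of power type $2$. This implies reflexivity and type $2$.\smallskip

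After rescaling, $\|\cdot\|\le|\cdot|$ and $|x+y|^2+|x-y|^2\le2|x|^2+C\|y\|^2$ for all $x,y$. By Stegall's theorem, for some $\ell$ with $\|\ell\|\le1$, the function
$$x\mapsto\|x\|+\ell(x)-4\eta^{-1}|x-x_0|^2$$
attains its maximum on $B(x_0,\eta)$ at a point $x_1$. Comparison with $x_0$ gives $\|x_1-x_0\|\le\eta/2$. Comparison with $x_1\pm y$ then gives $\Delta(x_1,y)\le4C\eta^{-1}\|y\|^2$ for $\|y\|\le\eta/2$. For larger $y$ we use $\Delta(x_1,y)\le2\|y\|$.
\end{proof}

We now choose a point at which the sphere is curved in very many directions. By the theorems of Dvoretzky and Maurey, there are subspaces $W_k\subset X$ of dimension $2^{9k}+1$, and uniformly bounded operators $A_k:X\to\ell_2$, with $\|w\|\le\|A_kw\|_2$ for $w\in W_k$. For $\eps>0$, put
$$q(x)=\eps\sum_{k\ge1}2^{-k}\|A_kx\|_2^2.$$
By Stegall's theorem, there is $\ell$ with $\|\ell-\nu_0\|<\eps$ such that $\ell+q$ attains its maximum on the unit ball at some point $c$. The derivative $\ell_1$ of $\ell+q$ at $c$ satisfies $\ell_1(c-x)\ge q(x-c)$ whenever $\|x\|\le1$. If $\eps$ is small, then $0<\|\ell_1\|\le2$, so $c\in S(X)$ and $\ell_1/\|\ell_1\|\in J(c)$. Also $\nu_0(c)\ge1-O(\eps)$, so the LUR property allows us to assume that $c\in U_0$. We fix such $\eps$ and $c$. Then $c$ is good, and
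\begin{equation}\label{eq curvature}
1-\nu(x)\ge\tfrac12\,q(x-c)\qquad(x\in S(X)).
\end{equation}

From now on, $\lim_s$ denotes the limit along a fixed ultrafilter on $(0,1)$ converging to $0$. For a test point $b$, $x\in U$ and $w\in H$, put
$$\xi_b(x)=E_b(x-c,f(x)-c'),\qquad P_b(w)=\lim_s\frac{\xi_b(\pi(c+sw))+\xi_b(\pi(c-sw))}{s^2}.$$
By \eqref{eq psi} and Proposition \ref{p dichotomy}$(a)$, there is a constant $C_0$, independent of $b$, such that $|\xi_b(x)|\le C_0\|x-c\|^2$ near $c$. In particular, $|P_b(w)|\le2C_0\|w\|^2$.\smallskip

The next lemma improves this bound on subspaces of finite codimension. The proof moves the chord $[c,b]$ parallel to itself, alternately in $X$ and in $Y$.

\begin{lemma}\label{l chains}
Let $b\in U_0\setminus\{c\}$ satisfy $\Delta(b-c,y)\le K\|y\|^2$ for all $y\in X$. Then $P_b$ is $16(K+C_0)$-Lipschitz on the unit ball of $H$. For every $n\in\mathbb N$, there is a subspace of codimension at most $4n+1$ in $H$ on which $|P_b(w)|\le K\|w\|^2/n$.
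\end{lemma}

\begin{proof}
Write $v=b-c$, $v'=f(b)-c'$, $\xi=\xi_b$, $P=P_b$, and
$$G(y)=\|v+y\|-\varphi_b(v+y),\qquad G'(y)=\|v'+y\|-\psi_b(v'+y).$$
These functions are convex and non-negative, and $G(y)\le K\|y\|^2$. We have $\xi(c)=\xi(b)=0$. Since $f$ is an isometry,
\begin{equation}\label{eq xi}
\xi(\tilde x)-\xi(x)=G'(f(\tilde x)-f(x)-v')-G(\tilde x-x-v)\qquad(x,\tilde x\in U).
\end{equation}

Taking $\tilde x=b$ gives $G'(c'-f(x))=O(\|x-c\|^2)$. Every small $y\in H'$ is within $O(\|y\|^2)$ of $c'-\pi(c'-y)$, so $G'(y)=O(\|y\|^2)$ on $H'$. The same estimate holds on $Y=H'\oplus\RR v'$, because $G'(y+\lambda v')=(1+\lambda)G'(y/(1+\lambda))$ for $\lambda>-1$. By convexity, $G$ and $G'$ have Lipschitz constant $O(s)$ on balls of radius $O(s)$ about $0$. So an error $o(s)$ in their arguments changes their values there by $o(s^2)$.\smallskip

Define $g(y)=\lim_s s^{-2}(G(sy)+G(-sy))$, and define $g'$ from $G'$ in the same way. Both are convex and non-negative, and $g(y)\le2K\|y\|^2$. For $\tilde w\in H_b$, let
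$$Q(\tilde w)=\lim_s\frac{\xi(\pi(b+s\tilde w))+\xi(\pi(b-s\tilde w))}{s^2}.$$
Substitute $x=\pi(c\pm sw)$ and $\tilde x=\pi(b\pm s\tilde w)$ in \eqref{eq xi}. By Proposition \ref{p good}$(a)$,
\begin{equation}\label{eq PQ}
Q(\tilde w)-P(w)=g'(T_b\tilde w-Tw)-g(\tilde w-w)\qquad(w\in H,\ \tilde w\in H_b).
\end{equation}
In particular, $P=g-g'\circ T$ on $H$ and $Q=g'\circ T_b-g$ on $H_b$. So $P$ is a difference of two non-negative convex functions, each bounded by $2(K+C_0)\|w\|^2$. This gives the Lipschitz estimate.\smallskip

Suppose that $w_{-n},\dots,w_n\in H\cap H_b$ satisfy $T_bw_{j+1}=Tw_j$ for $-n\le j<n$. All these vectors have the same norm. By \eqref{eq PQ},
$$P(w_j)\ge Q(w_{j+1})\ge P(w_{j+1}),\qquad g(w_j)-g(w_{j+1})=P(w_j)+Q(w_{j+1}).$$
Hence $g(w_j)-g(w_{j+1})$ is at least $2P(w_0)$ for $j<0$, and at most $2P(w_0)$ for $j\ge0$. Summing, we get
$$g(w_0)-g(w_n)\le2nP(w_0)\le g(w_{-n})-g(w_0),$$
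and therefore $|P(w_0)|\le K\|w_0\|^2/n$.\smallskip

It remains to count the conditions which allow $w_0\in H$ to be extended to such a chain. The requirement $w_0\in H_b$ is one linear condition. Each forward step adds two, namely $Tw_j\in H_b'$ and $T_b^{-1}Tw_j\in H$. Each backward step also adds two. The total is $4n+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm B}]
Assume first that $X$ is separable, and suppose that there is no extension. We use the point $c$ chosen above. Let $m=m_k\ge2^{9k}$ be the dimension of $W_k\cap H$, and let $w_1,\dots,w_m$ be an orthonormal basis of this space for the norm $\|A_k\cdot\|_2$. Thus $\|w_i\|\le1$ and $q(w_i)\ge\eps2^{-k}$. Define, as weak limits,
$$d_k=\lim_s\frac1{2ms^2}\sum_{i,\pm}\big(\pi(c\pm sw_i)-c\big),\qquad D_k=\lim_s\frac1{2ms^2}\sum_{i,\pm}\big(f(\pi(c\pm sw_i))-c'\big).$$
The first expression is bounded in $s$, because $\pi(c\pm sw_i)=c\pm sw_i+O(s^2)$. The second is then bounded by Proposition \ref{p dichotomy}$(a)$. Since $X$ and $Y\cong X$ are reflexive, the limits exist. Clearly $h_k'=-\nu'(D_k)\ge0$, and \eqref{eq curvature} gives
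$$h_k=-\nu(d_k)\ge\eps\,2^{-k-1}.$$

Let $p\in U_0\setminus\{c\}$ satisfy $\Delta(p-c,y)\le K\|y\|^2$ for all $y$. Apply Lemma \ref{l chains} with $n=\lceil m^{1/3}\rceil$. Intersect the resulting subspace with $W_k\cap H$, and let $\tilde w_i$ be the orthogonal projection of $w_i$ onto this intersection. Then $\|\tilde w_i\|\le1$ and
$$\sum_i\|w_i-\tilde w_i\|^2\le\sum_i\|A_k(w_i-\tilde w_i)\|_2^2\le4n+1.$$
Since $E_p(d_k,D_k)=\frac1{2m}\sum_iP_p(w_i)$, it follows that
\begin{equation}\label{eq final}
|E_p(d_k,D_k)|\le\frac Kn+16(K+C_0)\Big(\frac{4n+1}m\Big)^{1/2}\le49\,(K+C_0)\,2^{-3k}.
\end{equation}

Now fix $b\in U_0\setminus\{c\}$, and choose a small $r$ such that $\Theta$ maps $B(b-c,2r)$ into $U_0$. Given $v_k\in B(b-c,r)$, let $\tilde v_k\in B(v_k,2^{-k})$ be the point provided by Lemma \ref{l smooth}. For large $k$, the point $b_k=\Theta(\tilde v_k)$ satisfies $\Delta(b_k-c,y)\le C_12^{k+1}\|y\|^2$ for all $y$. So it is a test point, and \eqref{eq final} gives
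$$|E_{b_k}(d_k,D_k)|=O(2^{-2k})=o(h_k).$$
This proves (C1), and the choice $v_k=b-c$ proves (C2). Since $U_0\setminus\{c\}$ is dense in $U$, Proposition \ref{p criterion}$(b)$ yields an affine homeomorphism extending $f$, contrary to our assumption. This settles the existence for separable $X$. The extension is unique, because for any $c\in U$ the set $U-c$ spans $X$, by the argument of Lemma \ref{l chords}.\smallskip

For general $X$, fix $c\in U$. Consider the pairs $(X_0,Y_0)$ given by Lemma \ref{l separable} for which $X_0$ is infinite dimensional and contains $c$. For each pair there is a unique isomorphism $L_0:X_0\to Y_0$ with $f(x)=f(c)+L_0(x-c)$ on $U\cap X_0$. These pairs form a directed family covering $X$ and $Y$. By uniqueness, the maps $L_0$ are the restrictions of a single linear bijection $L:X\to Y$. Every sequence in $X$ lies in some $X_0$, so $L$ is bounded, and hence an isomorphism. The map $x\mapsto f(c)+L(x-c)$ is the required unique extension.
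\end{proof}

\end{document}
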